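# A short proof of a ratio of 4 for random-order facility location with nonuniform costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng and Tang proved that a deterministic algorithm for random-order online facility location, with arbitrary opening costs and known horizon, is 4.2674-competitive. We give a one-page analysis of the same algorithm. It implies their bound for every value of the algorithm's parameter and improves the ratio to 4. The proof uses one telescoping sum, the triangle inequality, and the expected arrival time of the first member of a set.

## 1. Introduction

### The problem

We are given a metric $d$, a finite nonempty set $\mathcal F$ of sites with opening costs $f_y>0$, and the horizon $n$. An adversary fixes a multiset $U$ of $n$ clients, whose copies we treat as distinct. The clients arrive in uniformly random order $v_1,\dots,v_n$.

In round $t$ the algorithm sees $v_t$ and may irrevocably open sites. It then pays $d(v_t,O_t)$, where $O_t$ is the set of sites opened so far. Here $O_0=\varnothing$ and $d(u,\varnothing)=\infty$. The total opening and connection cost is $\mathrm{ALG}$. For nonempty $S\subseteq\mathcal F$, write

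$$
F(S)=\sum_{c\in S}f_c,\qquad R(S)=\sum_{u\in U}d(u,S),\qquad \mathrm{OPT}=\min_S\,\bigl(F(S)+R(S)\bigr).
$$

### The algorithm of Peng and Tang

Fix $\mu\in(0,1]$. For $t=0,\dots,n$ and a client $u$, define

$$
\lambda_t=\min\Bigl\{1,\frac{t}{\mu n}\Bigr\},\qquad g_t(u)=\min_{y\in\mathcal F}\bigl(d(u,y)+\lambda_tf_y\bigr).
$$

Let $y_t(u)$ be a minimizer, with ties broken by a fixed order on $\mathcal F$.

> **Penalized-Distance RankCut [7].** In round $t$, open $y_t(v_t)$ if $g_t(v_t)\le d(v_t,O_{t-1})$. Then connect $v_t$ to a nearest open site.

The algorithm is deterministic and uses $O(|\mathcal F|)$ operations per round.

### Previous results

Meyerson [6] introduced the problem and obtained ratio 33 for nonuniform costs, without knowing $n$. For uniform costs with every point a site, Kaplan, Naori and Raz [4] obtained ratio 3. Huang and Jiang [1] improved this to below 2.42 using arrival times. For uniform costs on prescribed sites, Li, Miao, Wu and Xu [5] obtained ratio 8, which an appendix of [7] improves to below 3.2805 for known $n$.

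For the general problem, the best result I know is the main theorem of Peng and Tang [7, Theorem 4.8 and Corollary 4.9]. It states that, for every $\mu\in(0,1]$, the algorithm above satisfies

$$
\mathbb E[\mathrm{ALG}]\le\max\{\Psi(\mu),\,3+4\mu\}\,\mathrm{OPT},
\qquad
\Psi(\mu)=1+\frac{1+\mu}{\mu}\,e^{-\mu/(1+\mu)}.
\tag{PT}
$$

At $\mu=0.31684$ the ratio is below $4.2674$. They also prove a lower bound of $3-o(1)$ for all algorithms. Theirs is the only proof of (PT) that I know; I was not able to search for later work.

### What is new

The contribution is a much shorter analysis, which also gives a stronger statement.

**Theorem 1.** *For every $\mu\in(0,1]$ and every nonempty $S\subseteq\mathcal F$, Penalized-Distance RankCut satisfies*

$$
\mathbb E[\mathrm{ALG}]\le\Bigl(1+\frac1\mu\Bigr)F(S)+(3+3\mu)\,R(S).
$$

*In particular, $\mu=1/3$ gives $\mathbb E[\mathrm{ALG}]\le4\,\mathrm{OPT}$.*

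Theorem 1 implies (PT) for every $\mu$ and $n$. Indeed, $3+3\mu\le3+4\mu$, and $e^{-x}\ge1-x$ gives

$$
\Psi(\mu)\ge1+\frac{1+\mu}{\mu}\cdot\frac1{1+\mu}=1+\frac1\mu .
$$

Section 2 is the entire proof and uses no outside results.

## 2. Proof of Theorem 1

As $t$ grows, $g_t(u)\ge0$ is nondecreasing and $d(u,O_t)$ is nonincreasing. Define the *budget* of a client $u$ to be the random variable

$$
\alpha_u=\max_{1\le t\le n}\ \min\{g_t(u),\,d(u,O_{t-1})\}.
$$

The maximum runs over all rounds, regardless of when $u$ arrives. We show that the budgets pay for the algorithm, and then that they are small.

**Lemma 2.** $\ \mathbb E[\mathrm{ALG}]\le(1+\mu)\,\mathbb E\sum_{u\in U}\alpha_u$.

*Proof.* For every client $u$ and round $t$, define the *surcharge*

$$
s_t(u)=\begin{cases}(1-\lambda_t)f_{y_t(u)}&\text{if }g_t(u)\le d(u,O_{t-1}),\\ 0&\text{otherwise.}\end{cases}
$$

If the opening test succeeds, round $t$ costs at most $g_t(v_t)+s_t(v_t)$. If it fails, the round costs $d(v_t,O_{t-1})$. In both cases the cost is at most

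$$
\min\{g_t(v_t),d(v_t,O_{t-1})\}+s_t(v_t)\le\alpha_{v_t}+s_t(v_t).
$$

Given $v_1,\dots,v_{t-1}$, the function $s_t\ge0$ is determined, and each client is $v_t$ with probability at most $1/(n-t+1)$. Summing over the rounds therefore gives

$$
\mathbb E[\mathrm{ALG}]\le\mathbb E\sum_{u\in U}\Bigl(\alpha_u+\sum_{t=1}^n\frac{s_t(u)}{n-t+1}\Bigr).
\tag{1}
$$

It remains to bound the inner sum by $\mu\alpha_u$, which we do for every arrival order.

Suppose $s_t(u)>0$, and let $y=y_t(u)$. Then $\lambda_t<1$, so $\lambda_t=t/(\mu n)\ge t/n$ and

$$
g_{t-1}(u)\le d(u,y)+\lambda_{t-1}f_y=g_t(u)-\frac{f_y}{\mu n}.
$$

Hence

$$
\frac{s_t(u)}{n-t+1}\le\frac{(1-t/n)f_y}{n-t+1}\le\frac{f_y}{n}\le\mu\bigl(g_t(u)-g_{t-1}(u)\bigr).
\tag{2}
$$

The inequality between the two ends of (2) also holds when $s_t(u)=0$, because $g_t(u)$ is nondecreasing.

Let $\tau$ be the last round with $s_\tau(u)>0$; if there is none, the inner sum in (1) is zero. Summing (2) over $t\le\tau$ bounds the inner sum by $\mu g_\tau(u)$. Since $s_\tau(u)>0$, we have $g_\tau(u)\le d(u,O_{\tau-1})$, and so $g_\tau(u)\le\alpha_u$. ∎

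**Lemma 3.** *For every site $c$ and every fixed set of clients $C\subseteq U$,*

$$
\mathbb E\sum_{u\in C}\alpha_u\le\frac{f_c}{\mu}+3\sum_{u\in C}d(u,c).
$$

*Proof.* We may assume $k=|C|\ge1$. Write $r_u=d(u,c)$. Let $p$ be the first client of $C$ to arrive, and let $T$ be its round. Whether or not the opening test succeeds in round $T$, we have $d(p,O_T)\le g_T(p)\le r_p+\lambda_Tf_c$. Thus, for $u\in C$,

$$
\begin{aligned}
g_t(u)&\le r_u+\lambda_Tf_c&&\text{if }t\le T,\\
d(u,O_{t-1})\le d(u,p)+d(p,O_T)&\le r_u+2r_p+\lambda_Tf_c&&\text{if }t>T.
\end{aligned}
$$

Since $\lambda_T\le T/(\mu n)$, it follows that

$$
\alpha_u\le r_u+2r_p+\frac{Tf_c}{\mu n}.
\tag{3}
$$

The client $p$ is uniform in $C$, so $\mathbb E[r_p]=\frac1k\sum_{u\in C}r_u$. Each client outside $C$ precedes all of $C$ with probability $1/(k+1)$, so $\mathbb E[T]=1+\frac{n-k}{k+1}\le\frac nk$. Now sum (3) over the $k$ clients of $C$ and take expectations. ∎

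*Proof of Theorem 1.* Partition $U$ by assigning each client to a nearest site of $S$. Summing Lemma 3 over the parts gives $\mathbb E\sum_u\alpha_u\le F(S)/\mu+3R(S)$. Multiply by $1+\mu$ and apply Lemma 2. ∎

## 3. Discussion

### Comparison with the original proof

Peng and Tang fix a client of an optimal cluster and average over its arrival time. They treat the cluster's first client separately from the later ones, and split the first client's opening cost into two parts.

Lemma 2 instead fixes a round and averages over which client arrives. This spreads the round's surcharge over all clients, and each client's share telescopes. The accounting does not mention clusters, so the opening cost of a cluster's first client needs no separate treatment.

| Ingredient of [7] | Replacement here |
|---|---|
| Monotone one-round charge and conditional analysis of later clients (Lemmas 4.1, 4.3) | Inequality (1) |
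| Convex-hull decomposition, applied twice (Lemma 4.2) | Inequality (2) |
| Base cost and high-cost excess of the first client (Lemmas 4.4, 4.6) | Not needed |
| Distribution of $T$, binomial identities and exponential estimates (Lemmas 3.1, 4.5) | $\mathbb E[T]\le n/k$ |
| Numerical choice of $\mu$ | $1/\mu=3$ |

### Credit

The algorithm is due to Peng and Tang, building on the arrival-time cutoffs of Huang and Jiang. Analysis by optimal clusters goes back to Meyerson. Routing a cluster through its first client, which produces the term $r_u+2r_p$ in (3), is taken from [7]. The last step of (2) is the standard supergradient inequality for a minimum of affine functions.

Budgets that grow until they reach an open site, and are then bounded on every pair $(c,C)$, follow the offline primal–dual and dual-fitting methods of [3] and [2]. The new steps are the definition of $\alpha_u$ for this algorithm and Lemma 2.

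## Appendix. The companion lower bound

This appendix is independent of Theorem 1. It covers the other headline result of [7], namely their Theorem 5.1 and Corollary 5.7. The construction and counting idea are theirs. The only simplification is to treat both models at once, which removes their simulation argument.

**Proposition 4 (Peng and Tang).** *For $n\ge2$, no randomized online algorithm has ratio below $3n/(n+3)$ on instances with $n$ clients. This holds (a) for unit costs on prescribed sites, and (b) for finite nonuniform costs when every point is a site.*

*Proof.* Let $m=2n(n-1)$. Take points $x_1,\dots,x_m$ and a point $y_I$ for each $n$-element set $I\subseteq\{1,\dots,m\}$. Join $x_i$ to $y_I$ by an edge of length $1/3$ when $i\in I$, and use the shortest-path metric. Then $d(x_i,x_j)=2/3$ for $i\ne j$, and $d(x_i,y_I)=1$ for $i\notin I$. Each $y_I$ is a site of cost 1. In case (b), each $x_i$ is also a site, of cost $1+n/3$.

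Draw $v_1,\dots,v_n$ independently and uniformly from $\{x_1,\dots,x_m\}$. Some $y_I$ is adjacent to all of them, so $\mathrm{OPT}\le1+n/3$ always.

All client–site distances are at most 1, so $d(v_j,O_j)\ge1-\sum_{z\in O_j}(1-d(v_j,z))$. Therefore

$$
\mathrm{ALG}\ge n+\sum_{t=1}^n\ \sum_{z\in O_t\setminus O_{t-1}}\Bigl(f_z-\sum_{j=t}^n\bigl(1-d(v_j,z)\bigr)\Bigr).
$$

Given the history through round $t$, later clients are still uniform. The conditional expectation of the innermost sum is thus at most

$$
\begin{aligned}
\tfrac23+(n-1)\cdot\tfrac23\cdot\tfrac nm&=1&&\text{if }z=y_I,\\
1+(n-1)\bigl(\tfrac13+\tfrac2{3m}\bigr)&\le1+\tfrac n3&&\text{if }z=x_i.
\end{aligned}
$$

In both cases it is at most $f_z$, so $\mathbb E[\mathrm{ALG}]\ge n$.

Conditional on the multiset of clients, their order is uniformly random. Hence some fixed multiset, presented in random order, has $\mathbb E[\mathrm{ALG}]\ge n\ge\frac{3n}{n+3}\mathrm{OPT}$. ∎

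## References

The results of [1] and [5] are quoted as reported in [7]. No proof above depends on a cited result.

1. Y. Huang and S. H.-C. Jiang. The power of arrival times in random-order online facility location. arXiv:2607.10564, 2026.
2. K. Jain, M. Mahdian, E. Markakis, A. Saberi and V. V. Vazirani. Greedy facility location algorithms analyzed using dual fitting with factor-revealing LP. *J. ACM* 50(6):795–824, 2003.
3. K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM* 48(2):274–296, 2001.
4. H. Kaplan, D. Naori and D. Raz. Almost tight bounds for online facility location in the random-order model. *SODA 2023*, 1523–1544.
5. M. Li, R. Miao, C. Wu and D. Xu. On competitive ratio for online uniform facility location problem in random-order model. *Theoret. Comput. Sci.* 1072:115878, 2026.
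6. A. Meyerson. Online facility location. *FOCS 2001*, 426–431.
7. B. Peng and Z. G. Tang. Random-order online facility location beyond uniform opening costs. arXiv preprint, July 2026.
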